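\documentclass[12pt,draftclsnofoot,letterpaper,onecolumn,romanappendices]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{\textbf{Remark}}
\newtheorem{definition}{\textbf{Definition}}

\newcommand{\defn}{\triangleq}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{A Counting Proof of the Scaling Law for Multicast Transmission Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multicast transmission capacity (MTC) measures how much traffic a unit area of a wireless network can carry when every intended receiver must decode each packet within $\tau$ attempts. For Poisson clusters with $k$ receivers on average, each served in $v$ regions, Liu and Andrews found the maximum intensity of clusters and deduced that the MTC is $\Theta(\rho k^{x}\log(k)v^{y})$. We give a short, self-contained proof. Under Nakagami-$m$ fading, a link fails with the probability that certain Poisson counts, one per interferer, add up to at least $m$. Three inclusions of events then give the failure probability with an explicit quadratic error. The maximum intensity follows from a geometric series and the triangle inequality, for all $m$, $\tau$ and $v$ at once, and the same bounds give the multicast rate. The proof uses no Laplace transform and also yields the leading constant.
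\end{abstract}

\begin{IEEEkeywords}
Multicast outage, transmission capacity, Nakagami fading, Poisson point process.
\end{IEEEkeywords}

\section{Introduction}

A multicast session fails if even one of its receivers misses the packet. As the number of receivers grows, each link must therefore become more reliable, and fewer sessions can share the plane. Retransmissions and relaying both reduce this loss. Liu and Andrews \cite{LA} quantified the tradeoff in a Poisson cluster model, and their main result is the scaling law in Table~\ref{Tab:Main}. This paper derives that law from one elementary estimate for a single link.

\subsection{Motivation and Related Work}

The proof in \cite{LA} writes the Laplace transform of the interference in terms of $m$ incomplete integrals and differentiates it $m-1$ times. It then applies H\"older's inequality and a Taylor expansion, and reads off the maximum intensity by equating two upper bounds. The multihop case and the multicast rate each have a further argument. The conference paper \cite{LA2} uses the same method for a single hop. We know of no other proof of the law. Later work on related models treats the delay needed for outage-free multicast \cite{KNS} and coverage under correlated interference \cite{LRGA}.

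Our tools come from the unicast theory. Transmission capacity, and the bounding of outage by a \emph{dominant interferer}, are due to Weber, Yang, Andrews and de Veciana \cite{WYAV}. The method was extended to fading in \cite{WAJ}. In its usual form, the remaining interference is controlled by a separate Markov, Chebyshev or Chernoff bound \cite{WA}. For gamma-distributed signal gains, Hunter, Andrews and Weber \cite{HAW} obtained small-outage asymptotics from a finite sum of derivatives of the Laplace transform, and Yu \emph{et al.} \cite{YLZHL} organized such sums by Toeplitz matrices. Those sums rest on the classical identity between gamma and Poisson probabilities. We use the same identity, but keep the Poisson variable instead of computing its distribution, and apply the dominant-interferer idea to it. Since this variable is an integer, a failure without a dominant interferer needs two contributing interferers. No tail bound on the remaining interference is required.

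\subsection{Main Contributions}

Theorem~\ref{Thm:Intensity} gives the single-hop and multihop intensity formulas \cite[Theorems 1 and 2]{LA} under their original hypothesis $k\geq v/\epsilon^{\tau/v-1}$, with matching upper and lower bounds. Theorem~\ref{Thm:MTC} gives the MTC in all three network conditions. Both results identify the leading coefficient, which also settles what the constants in the law can depend on (Remarks~\ref{Rem:Eta} and~\ref{Rem:V}). No result of \cite{LA} is used.

These two theorems concern the outage model in which \cite{LA} does its calculation. That model idealizes the multihop regions. Theorem~\ref{Thm:Tess}, which is not needed for the other two, shows that the law also holds for actual tessellations, where a relay may be unavailable.

\subsection{Paper Organization}

Section~\ref{Sec:Model} fixes the model. Section~\ref{Sec:MTC} states the link estimate and the scaling law, Section~\ref{Sec:Tess} treats general tessellations, and Section~\ref{Sec:Conc} concludes. Appendix~\ref{App:Facts} lists the textbook facts we use, and Appendix~\ref{App:Proofs} contains the proofs.

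\begin{table}[!h]
\centering
\caption{The Scaling Law $C_\epsilon=\Theta(\rho\,k^{x}\log(k)\,v^{y})$ of \cite{LA}}\label{Tab:Main}
\begin{tabular}{|c|c|c|c|}
\hline
Network condition & Dense & Large & Large dense\\ \hline
Order of $s^2$ & $1$ & $k$ & $\sqrt{k}$\\ \hline
$x$ & $-v/\tau$ & $-1-v/\tau$ & $-1/2-v/\tau$\\ \hline
$\rho$ & \multicolumn{3}{c|}{$\tau^{-2}\,(\epsilon(\tau/v+1))^{v/\tau}$}\\ \hline
$y$ & \multicolumn{3}{c|}{$1+v/\tau$}\\ \hline
\end{tabular}
\end{table}

\section{Network Model and Preliminaries}\label{Sec:Model}

\subsection{Clustered Network Model}

The nodes transmitting at any one time form a planar Poisson point process (PPP) of intensity $\lambda$. A cluster is a disc of radius $s>1$ centered at its source. Its intended receivers form a PPP of intensity $\lambda_{\mathsf r}$ in that disc, so their mean number is $k=\pi s^2\lambda_{\mathsf r}$.

Let $\alpha>2$ be the path loss exponent and put $\delta=2/\alpha$. All power gains, written $H$, $G$ or $G_i$, are independent with the Nakagami-$m$ density $m^mh^{m-1}e^{-mh}/\Gamma(m)$, where $m$ is a positive integer. A receiver at the origin sees the interference
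\[
I=\sum_{i:\,|X_i|\geq1}G_i|X_i|^{-\alpha},
\]
where $\{X_i\}$ is a PPP of intensity $\lambda$. Almost surely $0<I<\infty$, since $\E[I]=2\pi\lambda/(\alpha-2)$. An attempt over distance $r$ fails if $Hr^{-\alpha}/I<\beta$, where $\beta>0$ is the decoding threshold.\footnote{The near-field cutoff applies to interferers only, as in the calculation of \cite{LA}, which averages the desired link over $0\leq r\leq s$. Otherwise a receiver within unit distance of its transmitter could never decode.} The failure probability is thus $F(\beta^\delta r^2)$, where
\begin{equation}\label{Eq:F}
F(u)\defn\Pb\big[H<u^{\alpha/2}I\big].
\end{equation}

\subsection{Multicast Transmission Outage}

A cluster is divided into $v$ regions of area $\pi d^2$, where $d=s/\sqrt v$. The regions are served in turn, each for a slot of $n=\tau/v\geq1$ attempts. Single-hop multicast is the case $v=1$. An outage occurs if some receiver lacks the packet at the end of its region's slot. The outage formulas of \cite{LA} amount to the following two assumptions.

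\begin{itemize}
\item[(A1)] Given the positions of a cluster's nodes, failures are independent across receivers and attempts.
\item[(A2)] Each region is treated as a disc of radius $d$ centered at the transmitter, and a relay is always available. Because they overhear earlier slots, the receivers of region $i$ are credited with $i\cdot n$ attempts.
\end{itemize}

For $v=1$, (A2) holds automatically. A uniform point of the disc has squared distance $d^2U$ from the center, with $U$ uniform on $(0,1)$. By Proposition~\ref{Prop:Facts}(a), the number of receivers left without the packet is Poisson. The outage probability is therefore $1-e^{-M(\lambda)}$, where
\begin{equation}\label{Eq:M}
M(\lambda)=\frac kv\sum_{i=1}^{v}\E\big[F(wU)^{in}\big],\qquad w\defn\beta^\delta s^2/v .
\end{equation}
For $v=1$ this is the outage probability in the statement of \cite[Theorem 1]{LA}. For $v>1$ it is the one estimated in the proof of \cite[Theorem 2]{LA}.

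\begin{remark}
Assumption (A1) is part of the result and cannot be dropped. Let $m=\tau=v=1$ and $k\geq1$, and suppose instead that all receivers share one set of interferers. Put $r_0=sk^{1/\alpha}$. Some interferer lies within $2r_0$ of the source with probability at most $4\pi\lambda r_0^2$. The others give each receiver a mean interference of at most $2\pi\lambda r_0^{2-\alpha}/(\alpha-2)$. As $\Pb[H<h]\leq h$, they cause at most $2\pi\beta\lambda r_0^2/(\alpha-2)$ failures on average. An intensity of order $\epsilon s^{-2}k^{-2/\alpha}$ then keeps the outage probability below $\epsilon$, whereas the law gives $\epsilon s^{-2}k^{-1}$. See \cite{LRGA} for more on this correlation.
\end{remark}

\subsection{Definitions of Multicast Transmission Capacity and Network Conditions}

For an outage target $\epsilon$, the maximum contention intensity is
\[
\bar\lambda\defn\sup\{\lambda:1-e^{-M(\lambda)}\leq\epsilon\}.
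\]
Its leading term for small $\epsilon$, identified in Theorem~\ref{Thm:Intensity}, is denoted by $\bar\lambda_\epsilon$. The multicast rate is
\[
b\defn\E\big[\log(1+H_{\max}s^{-\alpha}/I)\big],
\]
where $H_{\max}$ is the largest of $\tau$ independent gains. Logarithms are natural.

\begin{definition}[\cite{LA}]
The MTC is $C_\epsilon\defn(1-\epsilon)\,b\,\bar\lambda_\epsilon/\tau$, with $b$ evaluated at $\lambda=\bar\lambda_\epsilon$. As $k\to\infty$, the network is \emph{dense} if $s$ is fixed, \emph{large} if $\lambda_{\mathsf r}$ is fixed, and \emph{large dense} if $\lambda_{\mathsf r}$ is proportional to $s^2$.
\end{definition}

\section{Multicast Transmission Capacity with Single-Hop and Multihop Multicast}\label{Sec:MTC}

\subsection{The Failure Probability of One Link}

Write $z_+=\max(z,0)$ and define
\[
\gamma(u)\defn\pi\,\E\Big[\big((G/H)^\delta-1/u\big)_+\Big],\qquad
c\defn\frac{\pi\,\Gamma(1-\delta)\,\Gamma(m+\delta)}{\Gamma(m)} .
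\]
Since $G/H$ is unbounded, $\gamma$ is positive and strictly increasing on $(0,\infty)$. Its limit at infinity is $\gamma_\infty=\pi\Gamma(m+\delta)\Gamma(m-\delta)/\Gamma(m)^2$.

\begin{lemma}\label{Lem:Link}
The probability $F(u)$ is continuous in $\lambda$, and for all $\lambda,u>0$,
\begin{gather}
1-e^{-\lambda u\gamma(u)}\leq F(u)\leq1-e^{-c\lambda u}\leq c\lambda u,\label{Eq:Crude}\\
|F(u)-\lambda u\gamma(u)|\leq\tfrac12(c\lambda u)^2.\label{Eq:Sharp}
\end{gather}
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Link}.
\end{proof}

\subsection{Maximum Contention Intensity}

Write $\|X\|_n=\E[|X|^n]^{1/n}$ and put
\[
q\defn(\epsilon v/k)^{1/n}.
\]
The hypothesis $k\geq v/\epsilon^{\tau/v-1}$ says exactly that $q\leq\epsilon$. The idea of the proof is that the first term of \eqref{Eq:M} dominates, so the outage constraint becomes $\|F(wU)\|_n\approx q$. By \eqref{Eq:Sharp}, this is nearly a linear equation in $\lambda$.

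\begin{theorem}\label{Thm:Intensity}
Let $0<\epsilon\leq1/8$, $k\geq v/\epsilon^{\tau/v-1}$ and $w\geq w_0>0$. With $\rho$ and $y$ as in Table~\ref{Tab:Main}, set
\begin{equation}\label{Eq:Main}
\bar\lambda_\epsilon=\frac{\eta\,\rho\,\tau^2\,k^{-v/\tau}\,v^{y}}{s^2\beta^{2/\alpha}},\qquad
\eta=\frac{\|U\|_n}{\|U\gamma(wU)\|_n}.
\end{equation}
Then $1/\gamma_\infty\leq\eta\leq4/\gamma(w_0/2)$, $\bar\lambda=\Theta(\bar\lambda_\epsilon)$, and
\[
\bar\lambda=(1+O(\epsilon))\,\bar\lambda_\epsilon=\bar\lambda_\epsilon+O(\epsilon^2).
\]
All implied constants depend only on $m$, $\alpha$ and $w_0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Intensity}.
\end{proof}

\begin{remark}\label{Rem:Eta}
The bound $w\geq w_0$ excludes no case, since $w_0=\beta^\delta/v$ is always allowed. For a single hop, and whenever $d\geq1$, one may take $w_0=\beta^\delta$. Then $\eta$ lies between two positive constants depending only on $m$, $\alpha$ and $\beta$. This is the sense in which the coefficient, called a constant in \cite{LA}, is constant. By \eqref{Eq:Main}, the near-field cutoff makes it strictly decreasing in $w$, with limit $1/\gamma_\infty$.
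\end{remark}

\subsection{Multicast Rate and Scaling Law}

The function $F$ is the distribution function of $(H/I)^\delta$, so Lemma~\ref{Lem:Link} controls the rate as well.

\begin{lemma}\label{Lem:Rate}
If $0<\lambda\leq1$, then
\[
\Big|b-\log\big(1+(\lambda s^2)^{-\alpha/2}\big)\Big|\leq\frac\alpha2\Big(c+\frac{\tau}{\gamma(1)}\Big).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Rate}.
\end{proof}

\begin{theorem}\label{Thm:MTC}
Fix $m$, $\alpha$, $\beta$, $\tau$, $v$ and $0<\epsilon\leq1/8$. As $k\to\infty$, uniformly in $s>1$,
\begin{equation}\label{Eq:MTC}
C_\epsilon=(1+o(1))\,\frac{\alpha v(1-\epsilon)\eta}{2}\cdot\frac{\rho\,k^{-v/\tau}\log(k)\,v^{y}}{s^2\beta^{2/\alpha}} .
\end{equation}
Hence, for all sufficiently large $k$, $C_\epsilon=\Theta(\rho\,k^x\log(k)\,v^y)$ in each network condition of Table~\ref{Tab:Main}, with constants independent of $\epsilon$ and $\tau$.
\end{theorem}
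\begin{proof}
Apply Theorem~\ref{Thm:Intensity} with $w_0=\beta^\delta/v$. It gives $\bar\lambda_\epsilon s^2=\Theta(k^{-v/\tau})$, and in particular $\bar\lambda_\epsilon\to0$. By Lemma~\ref{Lem:Rate}, $b=\frac{\alpha v}{2\tau}\log k+O(1)$. Substituting this and \eqref{Eq:Main} into the definition of $C_\epsilon$ gives \eqref{Eq:MTC}. In the three network conditions, $s^2$ is proportional to $1$, $k$ and $\sqrt k$, which gives the three values of $x$.
\end{proof}

\begin{remark}\label{Rem:V}
The coefficient in \eqref{Eq:MTC} contains a factor $v$, so the law with exponent $y$ is a statement for fixed $v$. For constants that are also independent of $v$ (when $d\geq1$), the correct exponent is $y+1$. This is the exponent that appears in the capacity gain computed in the proof of \cite[Theorem 3]{LA}. Also, the factor $\alpha/2$ in the rate is missing from the upper bound of \cite[Lemma 3]{LA}, which does not affect the order of $C_\epsilon$.
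\end{remark}

\section{Multihop Multicast over a General Tessellation}\label{Sec:Tess}

We now keep (A1) and drop (A2). Divide the cluster into regions $\mathcal S_1,\dots,\mathcal S_v$ of equal area, with $v\geq2$ and the source in $\mathcal S_1$. Choose $D$ so that every $\mathcal S_i\cup\mathcal S_{i+1}$ has diameter at most $Dd$. The value $D=2\sqrt v$ works for every tessellation, and compact, consecutively adjacent regions allow a smaller one.

The source transmits in slot $1$. The transmitter in slot $i+1$ is a receiver in $\mathcal S_{i+1}$ that decoded in slot $i$. If there is no such relay, we also declare an outage. Let $\lambda^*$ be the supremum of the intensities at which the total outage probability is at most $\epsilon$. Since a region is empty with probability $e^{-k/v}$, the ratio $k/v$ cannot be too small. The proof in \cite{LA} takes $k$ sufficiently large at this point, and the next theorem gives an explicit sufficient size.

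\begin{theorem}\label{Thm:Tess}
Assume the hypotheses of Theorem~\ref{Thm:Intensity} and $k\geq\max\{\epsilon v^2,\,2v\log(2v/\epsilon)\}$. Then $\lambda^*=\Theta(\bar\lambda_\epsilon)$, with constants depending only on $m$, $\alpha$, $w_0$ and $D$.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Tess}.
\end{proof}

The proof of the order statement in Theorem~\ref{Thm:MTC} uses the intensity only up to constant factors. So Table~\ref{Tab:Main} also holds with $\lambda^*$ in place of $\bar\lambda_\epsilon$.

\section{Conclusions}\label{Sec:Conc}

The scaling law of Liu and Andrews follows from the near-linearity of the link failure probability in $\lambda r^2$, which can be proved by counting interferers. The outage constraint fixes the $L^{\tau/v}$ norm of that probability, and the factor $(\tau/v+1)^{v/\tau}$ in $\rho$ is the reciprocal of the norm of a uniform variable. The fading parameter affects only the coefficient $\eta$.

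\appendices

\section{Useful Propositions}\label{App:Facts}

We use the following textbook facts \cite{King}.

\begin{proposition}\label{Prop:Facts}
\emph{(a) Thinning.} If the points of a PPP of intensity $\lambda$ are kept independently, a point at $X$ with probability $p(X)$, then the number kept is Poisson with mean $\lambda\int p(X)\,\dif X$.

\emph{(b) Superposition.} A union of independent PPPs is a PPP, and the intensities add. A countable sum of independent Poisson variables with finite total mean is Poisson.

\emph{(c) Arrival times.} The $j$th arrival time $T_j$ of a rate-$m$ Poisson process on $(0,\infty)$ is gamma distributed with shape $j$ and rate $m$. Hence a Poisson variable of mean $mz$ is at least $j$ with probability $\Pb[T_j<z]$.
\end{proposition}

In particular, $T_m$ has the same law as $H$.

\section{Proofs of Lemmas and Theorems}\label{App:Proofs}

\subsection{Proof of Lemma~\ref{Lem:Link}}\label{App:Link}

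Given the positions and gains, attach to each interferer with $|X_i|\geq1$ an independent Poisson count $N_i$ of mean $mu^{\alpha/2}G_i|X_i|^{-\alpha}$. The total $N=\sum_iN_i$ is conditionally Poisson with mean $mu^{\alpha/2}I$. By \eqref{Eq:F} and Proposition~\ref{Prop:Facts}(c),
\[
F(u)=\Pb[N\geq m].
\]
Let $K_j$ be the number of interferers with $N_i\geq j$. By Proposition~\ref{Prop:Facts}(a) and (c), $K_j$ is Poisson with mean
\[
\mu_j=\lambda\int_{|X|\geq1}\Pb\big[|X|^2<u(G/T_j)^\delta\big]\,\dif X
=\pi\lambda\,\E\Big[\big(u(G/T_j)^\delta-1\big)_+\Big],
\]
where $T_j$ is independent of $G$, and the second equality takes the area of an annulus. Thus
\[
\lambda u\gamma(u)=\mu_m\leq\mu_1\leq\pi\lambda u\,\E[G^\delta]\,\E[T_1^{-\delta}]=c\lambda u .
\]

The total can reach $m$ only if one count does or at least two counts are nonzero. Therefore
\[
\{K_m\geq1\}\subseteq\{N\geq m\}\subseteq\{K_m\geq1\}\cup\{K_1\geq2\}\subseteq\{K_1\geq1\}.
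\]
The two outer events give \eqref{Eq:Crude}. Since $\Pb[K_1\geq2]\leq\E[K_1(K_1-1)]/2=\mu_1^2/2$, the first two inclusions give
\[
\mu_m-\tfrac12\mu_m^2\leq F(u)\leq\mu_m+\tfrac12\mu_1^2,
\]
which implies \eqref{Eq:Sharp}. Finally, raising $\lambda$ by $h$ adds an independent PPP of intensity $h$. This changes $N$ with probability at most $chu$, so $F(u)$ is continuous in $\lambda$.\hfill$\square$

\subsection{Proof of Theorem~\ref{Thm:Intensity}}\label{App:Intensity}

Put $\gamma_0=\gamma(w_0/2)$ and $J=\|U\gamma(wU)\|_n$. Every nondecreasing $f\geq0$ satisfies
\begin{equation}\label{Eq:Half}
\|f(U)\|_n\geq\E[f(U)]\geq\tfrac12f(\tfrac12).
\end{equation}
Hence $\gamma_0/4\leq J\leq\gamma_\infty\|U\|_n$, which gives the bounds on $\eta$. Since $\|U\|_n=(n+1)^{-1/n}$, formula \eqref{Eq:Main} reads
\begin{equation}\label{Eq:Short}
\bar\lambda_\epsilon=\frac{q}{wJ}.
\end{equation}

By Lemma~\ref{Lem:Link} and bounded convergence, $M$ is continuous, tends to $0$ as $\lambda\to0$, and tends to $k\geq1$ as $\lambda\to\infty$. So $M(\bar\lambda)=-\log(1-\epsilon)$, which lies between $\epsilon$ and $\epsilon(1+\epsilon)$. Take $\lambda=\bar\lambda$, and write
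\[
t=\lambda w,\qquad a=\|F(wU)\|_n .
\]
Bound the sum in \eqref{Eq:M} below by its first term and above by a geometric series of ratio $F(w)$. By \eqref{Eq:Crude},
\[
a^n\leq\frac vk\,M(\bar\lambda)\leq\frac{a^n}{1-F(w)}\leq e^{ct}a^n .
\]
As $\epsilon v/k=q^n$ and $n\geq1$, taking $n$th roots gives
\begin{equation}\label{Eq:a}
e^{-ct}q\leq a\leq(1+\epsilon)q .
\end{equation}

By \eqref{Eq:Crude}, \eqref{Eq:Half}, \eqref{Eq:a} and $q\leq\epsilon\leq1/8$,
\begin{equation}\label{Eq:t}
1-e^{-\gamma_0t/2}\leq F(w/2)\leq2(1+\epsilon)q\leq\tfrac12 .
\end{equation}
Since $-\log(1-p)\leq2p$ for $0\leq p\leq1/2$, this forces $t\leq9q/\gamma_0$. In the other direction, $ct\geq F(w)\geq a\geq e^{-ct}q$. Thus $t=\Theta(q)$, which by \eqref{Eq:Short} is the claim $\bar\lambda=\Theta(\bar\lambda_\epsilon)$.

Now \eqref{Eq:a} gives $a=(1+O(\epsilon))q$, while \eqref{Eq:Sharp} and the triangle inequality give
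\[
|a-tJ|\leq\|F(wU)-tU\gamma(wU)\|_n\leq\tfrac12(ct)^2=O(\epsilon q).
\]
So $tJ=(1+O(\epsilon))q$, that is, $\bar\lambda=(1+O(\epsilon))\bar\lambda_\epsilon$. The additive form follows because $\bar\lambda_\epsilon\leq4\epsilon/(w_0\gamma_0)$.\hfill$\square$

\subsection{Proof of Lemma~\ref{Lem:Rate}}\label{App:Rate}

Let $Z=\lambda(H_{\max}/I)^\delta$, so that $b=\E[\log(1+(Z/(\lambda s^2))^{\alpha/2})]$. The function $z\mapsto\log(1+e^z)$ is $1$-Lipschitz, so the difference to be bounded is at most $\frac\alpha2\E|\log Z|$. By \eqref{Eq:Crude}, $\Pb[Z<z]\leq F(z/\lambda)\leq cz$. For $z\geq1$ we have $z/\lambda\geq1$, and a union bound gives
\[
\Pb[Z\geq z]\leq\tau\big(1-F(z/\lambda)\big)\leq\tau e^{-\gamma(1)z}.
\]
Therefore
\[
\E|\log Z|=\int_0^1\Pb[Z<z]\,\frac{\dif z}{z}+\int_1^\infty\Pb[Z\geq z]\,\frac{\dif z}{z}\leq c+\frac{\tau}{\gamma(1)},
\]
as required.\hfill$\square$

\subsection{Proof of Theorem~\ref{Thm:Tess}}\label{App:Tess}

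By \eqref{Eq:Short}, it suffices to show that $q/(4cD^2)\leq\lambda^*w\leq9q/\gamma_0$.

\textbf{(i) Upper bound.} Suppose the outage probability at intensity $\lambda$ is at most $\epsilon$. At least half of the area of $\mathcal S_1$ lies at distance $d/\sqrt2$ or more from the source. So the number of its receivers that fail throughout slot $1$ is Poisson with mean at least $\frac{k}{2v}F(w/2)^n$. This mean is at most $-\log(1-\epsilon)\leq\epsilon(1+\epsilon)$. Hence \eqref{Eq:t} holds with $t=\lambda w$, and $t\leq9q/\gamma_0$ as before.

\textbf{(ii) Lower bound.} Let $\lambda w=q/(4cD^2)$, so that $F(D^2w)\leq q/4$ by \eqref{Eq:Crude}. Condition on the receiver positions and on everything before slot $i$. If that slot takes place, the receivers in $\mathcal S_i$, and those in $\mathcal S_{i+1}$ when $i<v$, are within $Dd$ of its transmitter. They miss the whole slot independently, each with probability at most
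\[
p\defn(q/4)^n\leq\frac{\epsilon v}{4k}\leq\frac12 .
\]
A receiver in $\mathcal S_1$ has one such slot, and a receiver in a later region has had two by the end of its own slot. The mean number of receivers lacking the packet after their region has been served is therefore at most
\[
\frac kv\,p+kp^2\leq\frac\epsilon4+\frac{\epsilon^2v^2}{16k}\leq\frac\epsilon2 .
\]
The number $L$ of receivers in $\mathcal S_{i+1}$ is Poisson with mean $k/v$. So the probability that slot $i$ takes place and yields no relay is at most $\E[p^L]=e^{-(1-p)k/v}\leq e^{-k/(2v)}\leq\epsilon/(2v)$. Summing over the slots, the total outage probability is at most $\epsilon$.\hfill$\square$

\end{document}
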